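\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dA}{d_{\mathrm A}}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\slog}{slog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Small logarithmic exponents]{Almost bi-Lipschitz embeddings with arbitrarily small logarithmic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the logarithmic correction can be made when an almost homogeneous set is embedded into a Euclidean space. We prove that a homogeneous subset $X$ of a Hilbert space has a Lipschitz embedding into $\R^N$, for any $N>8\dA(X)+1$, whose inverse is Lipschitz up to a factor that grows more slowly than every power of the logarithm. Nothing is assumed about $X-X$. For a general homogeneous metric space we obtain every logarithmic exponent greater than $1/2$, in the same dimension. Both thresholds are optimal. For almost homogeneous sets they are approached at the rate $1/N$, which is also optimal.
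\end{abstract}

\maketitle

\section{Introduction}

A bound on covering numbers does not guarantee that a metric space has a bi-Lipschitz embedding into a Euclidean space, but it does give an embedding with a logarithmic loss. Our subject is the power of the logarithm that has to be lost.

Write $\slog t=\log(t+t^{-1})$ and let $\alpha,\beta\ge0$. Following Olson \& Robinson (2010), we call $(X,d)$ \emph{$(\alpha,\beta)$-almost $(M,s)$-homogeneous} if, for $0<\rho<R$, each ball of radius $R$ has a cover by at most
$$
M(R/\rho)^s\slog(R)^\beta\slog(\rho)^\alpha
$$
balls of radius $\rho$. The infimum of the possible $s$ is $\dA^{\alpha,\beta}(X)$. The case $\alpha=\beta=0$ gives the \emph{homogeneous} (doubling) spaces and the Assouad dimension $\dA(X)$. A map $f$ is \emph{$\gamma$-almost bi-Lipschitz} if, for some $L$,
$$
\frac1L\,\frac{d(x,y)}{\slog(d(x,y))^\gamma}\le|f(x)-f(y)|\le L\,d(x,y)\qquad(x\ne y).
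$$

The main theorem of Olson \& Robinson (their Theorem 5.6) concerns a compact subset $X$ of a Hilbert space whose set of differences satisfies $\dA^{\alpha,\beta}(X-X)<s<N$. It states that prevalent linear maps into $\R^N$ are $\gamma$-almost bi-Lipschitz on $X$ when
$$
\gamma>\frac{2+N(3+\alpha+\beta)+2(\alpha+\beta)}{2(N-s)}.
$$
They asked whether a hypothesis on $X$ alone would give an embedding, and whether their exponent is optimal. For homogeneous $X-X$, Robinson (2010) lowered the limiting exponent as $N\to\infty$ to $1/2$ in Hilbert spaces and $1$ in Banach spaces. Linear maps can do no better (Pinto de Moura \& Robinson, 2010). Using nonlinear maps, Fukano (2026) removed the hypothesis on $X-X$: every $(\alpha,\beta)$-almost $(M,s)$-homogeneous metric space embeds when $\gamma>1$ and $N>3s+4(s+\alpha+\beta)/(\gamma-1)$. In the parallel problem of embedding $(X,d^{1-\varepsilon})$ with distortion $O(\varepsilon^{-\gamma})$, Naor \& Neiman (2012) obtained every $\gamma>1$ for homogeneous spaces, and Ryoo (2026) every $\gamma>1/2$ for homogeneous subsets of a Hilbert space. In both cases the dimension depends on $\gamma$. On the other hand, there is a compact homogeneous subset of a Hilbert space with no bi-Lipschitz embedding into any $\R^N$ (OpenAI, 2026).

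We show that in a Hilbert space every positive exponent can be attained, in a dimension that does not depend on the exponent. Let $s_0=\dA^{\alpha,\beta}(X)$ and $N>8s_0+1$. Theorem \ref{main} provides a single map $f:X\to\R^N$ that is $\gamma$-almost bi-Lipschitz for all
\begin{align*}
\gamma&>0&&\text{if $X$ lies in a Hilbert space and $\alpha=\beta=0$,}\\
\gamma&>\frac{8(\alpha+\beta)+4s_0}{N-1-8s_0}&&\text{if $X$ lies in a Hilbert space,}\\
\gamma&>\frac12+\frac{8(\alpha+\beta)}{N-1-8s_0}&&\text{for any metric space $X$.}
\end{align*}
The set $X$ need not be compact or bounded. The thresholds $0$ and $1/2$ are optimal, and so is the order $1/N$ when $\alpha+\beta>0$. The maps cannot in general be linear. We do not claim that the numerical constants are optimal, and when $N$ is small compared with $s_0$ or $\alpha+\beta$ the earlier results may give more.

The map is built by successive perturbations, each of which separates the pairs of points in one range of distances. The difficulty is to keep the Lipschitz constant bounded. If the $j$th perturbation has slope $j^{-\gamma}$, the triangle inequality requires $\gamma>1$. Orthogonal perturbations, as in Nash (1954), Tao (2021) and Ryoo (2026), require $\gamma>1/2$. To go lower we measure the derivative by a smooth substitute for the operator norm, and consider ellipsoids elongated in the directions of nearly maximal stretching. Where $X$ has few points in such an ellipsoid, we reduce the stretching and so make room for a steep perturbation. The remaining points have small covering numbers with respect to the ellipsoids. They can therefore be separated by a perturbation that is nearly constant in the stretched directions.

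In Section 2 we fix notation and prove a general position lemma. In Section 3 we show how to lower the rank of a Lipschitz map, which gives the inductive step for metric spaces. Section 4 contains the inductive step in a Hilbert space, and Section 5 the main theorem. Section 6 gives the examples that show optimality, and we close with some open problems.

\section{Separating points over a range of scales}

Throughout Sections 2--4 we fix integers $k\ge0$, $n\ge1$ and $m=n+k$, and real numbers $s\ge0$ and $a,\gamma,\mu>0$, such that
\begin{equation}\label{params}
s<k+1,\qquad 3s<n,\qquad \mu\ge\max\Big(\gamma,\,a,\,\frac{k+1}{k+1-s}\Big).
\end{equation}
Given a large number $J$ and a length $r>0$, we put
\begin{gather*}
\lambda=\lceil\log J\rceil,\qquad \theta=J^{-1/2}\lambda^{-1},\qquad \delta=J^{-5\mu},\qquad b=40\mu^2,\\
r_-=J^{-8b}r,\qquad r_+=J^{-b}r,\qquad r_*=J^{-26\mu^2}r.
\end{gather*}
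Since $\mu\ge1$, we have $J^4r_+\le\delta^2r_*$. All statements in these sections are made for $J$ sufficiently large. The threshold for $J$ and the positive constants $C,c$ depend only on the fixed parameters, and never on $r$ or on the sets, spaces and maps involved. When points $x,y$ are understood, $\Delta F$ stands for $F(x)-F(y)$.

A set $Y$ is \emph{$(V,s)$-sparse} on an interval $I$ if, whenever $\rho\le R$ both lie in $I$, each $\rho$-separated subset of $Y$ with diameter at most $R$ has at most $V(R/\rho)^s$ points.

\subsection{Partitions of unity}

Let $P$ be a finite subset of a metric space $(\Omega,d)$, and suppose that every ball of radius $8\rho$ contains at most $J^C$ points of $P$. A \emph{gauge} at $p\in P$ is a $(1/\rho)$-Lipschitz function $t_p:\Omega\to[0,2]$ with $t_p(p)=0$ and $t_p=2$ outside $B(p,8\rho)$. Unless we say otherwise, $t_p=\min(2,d(\cdot,p)/\rho)$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. For weights $1\le w_p\le\e^{\lambda^4}$ set
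$$
\tilde\phi_p=w_p\,\chi(t_p^2)\,\e^{\lambda^5(1-t_p^2)},\qquad
\phi_p=\frac{\tilde\phi_p}{1+\sum_{p'}\tilde\phi_{p'}},\qquad
\hat\phi_p=(\phi_p+\e^{-\lambda^4})\mathbf 1_{\{t_p<2\}}.
$$
Then $\sum\phi_p\le1$ and $\sum\hat\phi_p\le\sum\phi_p+\delta$ everywhere, and $\sum\phi_p\ge1/2$ within distance $\rho$ of $P$.

\begin{lemma}\label{part}
\begin{enumerate}
\item[(i)] $\sum_p|\Delta\phi_p|\le C\lambda^5d(x,y)/\rho$ for all $x,y\in\Omega$.
\item[(ii)] Suppose that $\Omega$ is a finite-dimensional vector space and that each $t_p^2$ is smooth on $\{t_p<2\}$. If, in some norm, $\|D^j(t_p^2)(x)\|\le C\rho^{-j}$ for $j\le3$ and all $p$ with $t_p(x)<2$, then in that norm $\|D^j\phi_p(x)\|\le C(\lambda^5/\rho)^j\hat\phi_p(x)$ for $j\le3$.
\item[(iii)] There are independent random weights such that, for each $x$ within $\rho$ of $P$, we have $\max_p\phi_p(x)\ge\lambda^{-3}$ with probability at least $1-\e^{-c\lambda^2}$.
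\end{enumerate}
\end{lemma}

\begin{proof}
For $j\le3$, the $j$th derivative of $\tilde\phi_p$ with respect to $t_p^2$ is bounded by $C\lambda^{5j}(\tilde\phi_p+\e^{-\lambda^4})$. The sum of these bounds over at most $2J^C$ indices is at most $C\lambda^{5j}(1+\sum\tilde\phi_p)$. The quotient rule now gives (ii). It also gives (i), if we differentiate along the segment joining the vectors $(t_p(x))_p$ and $(t_p(y))_p$.

For (iii) we use random shifts, as in Miller et al.\ (2015). Let $Q=\e^{\lambda^2}$ and $w_p=Q^{\min(G_p,\lambda^2)}$, where the $G_p$ are independent integer-valued variables with $\mathbb P(G_p\ge l)=2^{-l}$ for $l\ge0$. Only the indices with $\tilde\phi_p(x)>0$ matter. There are at most $J^C\le Q$ of them, so we may ignore the truncation at a cost of $J^C2^{-\lambda^2}$ in probability. Then $l_p=\lfloor\log_Q\tilde\phi_p(x)\rfloor$ is $G_p$ plus a constant.

Order the indices by decreasing $l_p$, breaking ties by a fixed order. If there are more than $\lambda^2$ indices, condition on the set of the first $\lambda^2$ and on the values of all the others, and let $l'$ be the largest of the latter. The first $\lambda^2$ variables remain independent, and by lack of memory each is at least $l'+2$ with probability at least $1/4$. So, except with probability $(3/4)^{\lambda^2}$, at most $\lambda^2$ indices satisfy $l_p\ge\max_{p'}l_{p'}-1$. The other indices together contribute at most $\max\tilde\phi_p(x)$ to the sum. Thus $1\le\sum\tilde\phi_p(x)\le(\lambda^2+1)\max\tilde\phi_p(x)$, which proves (iii).
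\end{proof}

\subsection{General position}

The next lemma adapts the argument of Naor \& Neiman (2012) and Fukano (2026), so that a given set is left untouched and the directions of perturbation are restricted. It rests on the Lov\'asz Local Lemma (Erd\H os \& Lov\'asz, 1975) in the following form. Suppose that finitely many events are determined by independent variables, that each has probability at most $p_0$, and that each shares variables with at most $D$ others. If $4p_0(D+1)\le1$, then with positive probability none of them occurs.

\begin{lemma}\label{genpos}
Fix $v,\tau,C_0\ge0$ and $\zeta>(2v+s\tau)/(n-3s)$. Let $0<R_-\le R_+\le J^{C_0}R_-$, and let $Y\subset\Omega$ be finite and $(J^v,s)$-sparse on $[J^{-\tau-2\zeta}R_-,4R_+]$. Suppose given a set $Z\subset\Omega$, a $C_0$-Lipschitz map $g:\Omega\to\R^m$, and an $n$-dimensional subspace $E_p\subset\R^m$ for each $p\in Y$. Then there is a map
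\begin{equation}\label{hform}
h=\lambda^{-6}\sum_\rho\sum_{p\in P_\rho}\rho\,\phi_{\rho,p}\,\xi_{\rho,p},\qquad \xi_{\rho,p}\in E_p,\quad|\xi_{\rho,p}|\le1,
\end{equation}
that vanishes on a neighbourhood of $Z$ and satisfies
$$
|\Delta(g+h)|\ge J^{-\tau-2\zeta}d(x,y)
$$
whenever $x,y\in Y$, $R_-\le d(x,y)\le R_+$ and $\dist(x,Z)\ge J^{-\tau}d(x,y)$.

Here $\rho$ takes at most $C$ values in $[J^{-\tau-2\zeta}R_-,R_+/100]$, the set $P_\rho$ is a maximal $\rho$-separated subset of $Y$, and the $\phi_{\rho,p}$ are as above, for any prescribed gauges.
\end{lemma}

By Lemma \ref{part}(i), a map of this form has
\begin{equation}\label{hlip}
\lambda^{-6}\sum_{\rho,p}\rho\,|\Delta\phi_{\rho,p}|\le d(x,y).
\end{equation}
In particular $h$ is $1$-Lipschitz. Also $|h|\le R_+$.

\begin{proof}
Take $(2v+s\tau)/(n-3s)<\zeta'<\zeta$ and put $\epsilon=J^{-\zeta'}$. We use the scales $\rho=\epsilon^lR_+/100$, $l\ge0$, down to the first for which $100\rho\le J^{-\tau}R_-$, and treat them in decreasing order.

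At scale $\rho$, choose the weights as in Lemma \ref{part}(iii). Set $\xi_{\rho,p}=0$ if $\dist(p,Z)<20\rho$, and choose the other $\xi_{\rho,p}$ independently and uniformly in the unit ball of $E_p$. Let $g_\rho$ be the sum of $g$ and the terms of \eqref{hform} with scale at least $\rho$. Fix a maximal $\epsilon\rho$-separated subset of $Y$. For each pair $x,y$ in it with
$$
\dist(x,Z)\ge99\rho,\qquad 98\rho\le d(x,y)\le\min(2R_+,\,102J^\tau\rho/\epsilon),
$$
consider the event $|\Delta g_\rho|\le(2C_0+4)\epsilon\rho$.

Condition on the weights. If $\phi_{\rho,p}(x)\ge\lambda^{-3}$ for some $p$, then $\phi_{\rho,p}(y)=0$ and $\xi_{\rho,p}$ is uniformly distributed. Conditioning on the other vectors as well, we find that the event has probability at most $(C\lambda^9\epsilon)^n+\e^{-c\lambda^2}$. It shares variables only with pairs that have a point within $16\rho$ of $x$ or $y$. The number of these is at most
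$$
CJ^v\epsilon^{-s}\cdot J^v(J^\tau\epsilon^{-2})^s=CJ^{2v+s\tau}\epsilon^{-3s}.
$$
By the choice of $\zeta'$ the Local Lemma applies, and we fix an outcome for which none of the events occurs.

Now let $x,y$ be as in the statement, and take the largest of our scales with $100\rho\le J^{-\tau}d(x,y)$. Then $d(x,y)\le100J^\tau\rho/\epsilon$, so $x$ and $y$ are within $\epsilon\rho$ of one of the pairs considered at this scale. Since $g_\rho$ is $(C_0+1)$-Lipschitz, $|\Delta g_\rho|\ge2\epsilon\rho$. The smaller scales change this by at most $\epsilon\rho$. Therefore $|\Delta(g+h)|\ge\epsilon\rho\ge\epsilon^2J^{-\tau}d(x,y)/100$, which suffices.
\end{proof}

\section{Lowering the rank of a Lipschitz map}

To find directions in which to perturb a map, we first flatten it. This is a quantitative relative of the perturbation theorems of Bate (2020); see also the coarse tangent fields of David, Eriksson-Bique \& Schul (2025). Our tool is a convex function that has small gradient but bends at every point of a given set. The functional used to construct it is modelled on the dual problem of optimal transport. Convex functions with prescribed singularities also appear in G\'asp\'ar (2026).

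\begin{lemma}\label{convex}
Let $1\le l\le m$, and suppose that $E\subset\R^l$ is covered by $M\ge1$ balls of radius $\sigma$. Then there is a smooth $\psi:\R^l\to\R$ with $\psi(0)=0$ such that
$$
0\le D^2\psi\le I,\qquad\|D^3\psi\|\le C/\sigma,\qquad|\nabla\psi|\le4M^{1/l}\sigma
$$
everywhere, and $\tr D^2\psi\ge c$ on $E$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_M$ be the centres, and let $B$ be the closed ball about $0$ of radius $(4M)^{1/l}\sigma$. Consider the continuous functions $w$ on $B$ for which $w(\xi)-|\xi|^2/2$ is convex. The conjugate $w^*(y)=\max_{\xi\in B}(\xi\cdot y-w(\xi))$ is convex and differentiable. Its gradient is the maximiser, which lies in $B$ and is a $1$-Lipschitz function of $y$. The functional
$$
\mathcal I(w)=\frac1M\sum_iw^*(y_i)+\frac1{|B|}\int_Bw
$$
is non-negative, as one sees by averaging $w^*(y_i)+w(\xi)\ge\xi\cdot y_i$. Choose $w$ with $\mathcal I(w)<\inf\mathcal I+\sigma^2/(16M)$.

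Fix $y=y_i$, and put $\xi_0=\nabla w^*(y)$ and $\varphi(z)=w^*(y+z)-w^*(y)-\xi_0\cdot z\ge0$. We claim that $\varphi>\sigma^2/8$ somewhere on the sphere $|z|=\sigma$. If not, then maximising $\xi\cdot(y+z)-w^*(y+z)$ over this sphere gives
$$
w(\xi)\ge\xi\cdot y-w^*(y)+\sigma|\xi-\xi_0|-\sigma^2/8\qquad(\xi\in B).
$$
Let $w_1(\xi)=\xi\cdot y-w^*(y)+|\xi-\xi_0|^2/2+\sigma^2/8$. The function $w-w_1$ is convex and is negative at $\xi_0$. It is at least $-\sigma^2/4$ when $|\xi-\xi_0|\le\sigma$. It is positive when $|\xi-\xi_0|=\sigma$, and hence also when $|\xi-\xi_0|>\sigma$. So replacing $w$ by the admissible function $\max(w,w_1)$ raises its mean by at most $(\sigma^2/4)/(4M)$. This replacement lowers $w^*(y)$ by at least $\sigma^2/8$ and does not raise $w^*$ anywhere. It therefore lowers $\mathcal I$ by at least $\sigma^2/(16M)$, a contradiction.

Since $|\nabla\varphi|\le\sigma$ on $B(0,\sigma)$, it follows that $\varphi\ge\sigma^2/16$ on a fixed proportion of the sphere. By the divergence theorem and convexity,
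$$
\int_{B(y,\sigma)}\tr D^2w^*=\int_{|z|=\sigma}\nabla\varphi\cdot\frac z\sigma\ge\frac1\sigma\int_{|z|=\sigma}\varphi\ge c\sigma^l.
$$
To obtain $\psi$, convolve $w^*$ with a mollifier of scale $\sigma$ that is at least $c\sigma^{-l}$ on $B(0,2\sigma)$, and subtract a constant.
\end{proof}

\begin{lemma}\label{collapse}
Let $X\subset\Omega$ be finite and $(J^a,s)$-sparse on $[r_*,r]$, and let $F:\Omega\to\R^m$ be $4$-Lipschitz. Then there are a map $G:\Omega\to\R^m$ and $m\times m$ matrices $\Pi(x)$, $x\in\Omega$, such that:
\begin{enumerate}
\item[(i)] $|G-F|\le\delta r$, and $G=F$ outside the $8\delta r$-neighbourhood of $X$;
\item[(ii)] $|\Delta G|\le|\Delta F|+\delta\,d(x,y)$ for all $x,y$;
\item[(iii)] if $d(x,y)\le r_*$ then $\|\Delta\Pi\|\le\delta$ and $|\Delta G-\Pi(x)\Delta F|\le\delta\,d(x,y)$;
\item[(iv)] for each $p\in X$ there is an $n$-dimensional subspace $E_p\subset\R^m$ on which $|\Pi(p)^*\xi|\le\delta|\xi|$.
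\end{enumerate}
If $\Omega$ is a finite-dimensional Hilbert space and $F$ is smooth with $\|D^2F\|\le1/r$, then $G$ is smooth and $\|D^2G\|\le1/r_*$.
\end{lemma}

\begin{proof}
Put $\rho=\delta r$ and $\sigma=J^{-11\mu^2}\rho$, so that $r_*\le\delta^2\sigma$. Take the functions $\phi_p$, with weights $1$, for a maximal $\rho$-separated subset of $X$. We describe an operation on $5$-Lipschitz maps $F$, and then iterate it.

The set $F(X\cap B(p,8\rho))$ is covered by $CJ^a(\rho/\sigma)^s$ balls of radius $5\sigma$. Apply Lemma \ref{convex} to its image under each coordinate projection $\pi:\R^m\to\R^{k+1}$, and let $\psi_p$ be the average of the resulting functions $\psi\circ\pi$. Then $0\le D^2\psi_p\le I$ and $\|D^3\psi_p\|\le C/\sigma$, while \eqref{params} gives
$$
|\nabla\psi_p|\le CJ^a(\sigma/\rho)^{(k+1-s)/(k+1)}\rho\le C\delta^2\rho.
$$
If $U\subset\R^m$ has dimension $k+1$, then by the Cauchy--Binet formula some $\pi|_U$ has an inverse of norm at most $C$. So on $F(X\cap B(p,8\rho))$ the form $D^2\psi_p$ has trace at least $c$ on every such $U$.

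Set $F^+=F-\sum_p\phi_p\,(\nabla\psi_p)\circ F$. By Lemma \ref{part}(i),
\begin{equation}\label{onestep}
\Delta F^+=(I-S_{xy})\Delta F+O(\lambda^5\delta^2d(x,y)),
\end{equation}
where
$$
S_{xy}=\sum_p\phi_p(x)\int_0^1D^2\psi_p(F(y)+t\Delta F)\,dt,\qquad 0\le S_{xy}\le I.
$$
If $d(x,y)\le r_*$, then both $S_{xy}$ and $S_{yy}$ are within $C\delta^2$ of $S_{xx}$. If $x\in X$, then the $k+1$ smallest eigenvalues of $S_{xx}$ have sum at least $c$, and so the exterior power $\bigwedge^{k+1}(I-S_{xx})$ has norm at most $\e^{-c}$. In the smooth case, Lemma \ref{part}(ii) gives $D^2F^+(x)=(I-S_{xx})D^2F(x)+O(1/\sigma)$.

Perform this operation $\lambda^2$ times. By \eqref{onestep} all the maps remain $5$-Lipschitz. Let $G$ be the last of them, and let $\Pi(x)$ be the product of the successive matrices $I-S_{xx}$. Since $C\lambda^7\delta^2\le\delta$, adding the errors gives (i)--(iii), and in the same way we obtain the bound on $D^2G$. For $p\in X$ we have $\|\bigwedge^{k+1}\Pi(p)\|\le\e^{-c\lambda^2}\le\delta^{k+1}$. Hence at most $k$ singular values of $\Pi(p)$ exceed $\delta$, which is (iv).
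\end{proof}

From now on Lemma \ref{genpos} is always used with these subspaces $E_p$. Suppose that $h$ has the form \eqref{hform} for the metric $d$ or a smaller one, and that each $\phi_{\rho,p}$ is supported within $d$-distance $r_*/2$ of $p$. Then \eqref{hlip}, (iii) and (iv) give
\begin{equation}\label{orth}
|\Pi(x)^*\Delta h|\le2\delta\,d(x,y)\qquad\text{when}\quad d(x,y)\le r_*/2.
\end{equation}
This is enough to treat general metric spaces.

\begin{proposition}\label{mstep}
Suppose that $\gamma>\frac12+4a/(n-3s)$. Let $X$ be a finite metric space that is $(J^a,s)$-sparse on $[J^{-10b}r,r]$, and let $F:X\to\R^m$ be $\sqrt L$-Lipschitz, where $L\le2$. Then there is a $\sqrt{L+2\theta^2}$-Lipschitz map $F':X\to\R^m$ such that $|F'-F|\le r$ and
\begin{equation}\label{sep}
|\Delta F'|\ge J^{-\gamma}d(x,y)\qquad\text{for all $x,y\in X$ with } r_-\le d(x,y)\le r_+.
\end{equation}
\end{proposition}

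\begin{proof}
Take $G$ from Lemma \ref{collapse}, with $\Omega=X$. Choose $\zeta>2a/(n-3s)$ with $\frac12+2\zeta<\gamma$. Take $h$ from Lemma \ref{genpos}, with $Y=X$, $Z=\emptyset$, $g=0$, $\tau=0$ and $R_\pm=r_\pm$. We have $|\Delta G\cdot\Delta h|\le C\delta\,d(x,y)^2$ for all pairs. Indeed, if $d(x,y)\le r_*/2$ this follows from \eqref{orth} and Lemma \ref{collapse}(iii), and otherwise $|\Delta h|\le2r_+\le\delta\,d(x,y)$. So $F'=G+\theta h$ satisfies
$$
|\Delta F'|^2=|\Delta G|^2+\theta^2|\Delta h|^2+O(\delta\,d(x,y)^2).
$$
This gives the Lipschitz bound and \eqref{sep}. Finally $|F'-F|\le\delta r+r_+\le r$.
\end{proof}

\section{Perturbing maps on a Hilbert space}

Let $H$ be a finite-dimensional real Hilbert space. None of our constants depends on its dimension. Put $q=4\lambda$, and for a linear map $A:H\to\R^m$ define
$$
\En_q(A)=q^{-1}\log\tr\exp(qAA^*)\ge\|A\|^2.
$$
This section is devoted to the following counterpart of Proposition \ref{mstep}.

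\begin{proposition}\label{hstep}
Suppose that either
\begin{enumerate}
\item[(A)] $\gamma>(4a+2s)/(n-3s)$, or
\item[(B)] $a$ is sufficiently small in terms of $\gamma$, $s$ and $n$.
\end{enumerate}
Let $X\subset H$ be finite and $(J^a,s)$-sparse on $[J^{-10b}r,r]$. Let $F:H\to\R^m$ be smooth, with $\|DF\|\le4$ and $\|D^2F\|\le1/r$ on $H$, and with $\En_q(DF)\le L$ on $X$, where $1\le L\le2$. Then there is a smooth $F':H\to\R^m$ that satisfies \eqref{sep},
$$
|F'-F|\le r,\qquad\|DF'\|\le4,\qquad\|D^2F'\|\le J^{10b}/r\qquad\text{on }H,
$$
and $\En_q(DF')\le L+2\theta^2$ on $X$.
\end{proposition}

\subsection{Metrics adapted to the derivative}

Take $G$ from Lemma \ref{collapse}, with $\Omega=H$, and let $L_1=L+9\delta$. Define the operator-valued functions
$$
A=DG,\qquad T=A^*A,\qquad W=\e^{q(T-L_1I)},\qquad K=TW.
$$
Lemma \ref{collapse}(ii) gives $T\le DF^*DF+9\delta I$. Hence $\En_q(A)\le L_1$ and $W\le I$ on $X$. The operator $K$ is non-negative and has rank at most $m$. Treating separately the eigenvalues of $T$ above and below $1/2$, we obtain
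\begin{equation}\label{WK}
W\le2K+J^{-2}I.
\end{equation}

Fix an integer $\ell>1/\gamma$. For $0\le i\le\ell$ let
$$
\theta_i=\theta^{i/\ell},\qquad\Gamma_i(x)=\big(I+\theta_i^{-2}K(x)\big)^{1/2},\qquad\|z\|_{i,x}=\|\Gamma_i(x)^{-1}z\|.
$$
Let $d_i$ be the Riemannian distance on $H$ defined by these norms, and write $B_i$ for its balls. Then $\|x-y\|\ge d_0(x,y)\ge\dots\ge d_\ell(x,y)$. If $h$ is smooth and $1$-Lipschitz for $d_i$, then
\begin{equation}\label{slope}
\|Dh\,K^{1/2}\|\le\|\Gamma_i^{-1}K^{1/2}\|\le\theta_i.
\end{equation}

Say that $y$ is \emph{near} $x\in X$ if $\|y-x\|\le J^4r_+$. In that case $\|A(y)-A(x)\|\le\delta^2$, and so $\|K(y)-K(x)\|\le Cq\delta^2\le\delta$. It follows that $\Gamma_i(y)^2$ lies between $\frac12\Gamma_i(x)^2$ and $2\Gamma_i(x)^2$, and that $\|\Gamma_i(y)\|\le2/\theta_i\le J$. At most $m$ eigenvalues of $\Gamma_i$ differ from $1$, so $\det\Gamma_i(y)\ge c\det\Gamma_i(x)$. A path from $x$ of $d_i$-length at most $2J^2r_+$ stays near $x$. Therefore
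\begin{equation}\label{compare}
\tfrac14\theta_i\|x-y\|\le\tfrac12\|x-y\|_{i,x}\le d_i(x,y)\qquad\text{if }x\in X,\ d_i(x,y)\le J^2r_+.
\end{equation}
In particular,
\begin{equation}\label{crude}
(X,d_i)\text{ is $\big(J^a(4/\theta_i)^s,s\big)$-sparse on }[J^{-10b}r,J^2r_+].
\end{equation}

For partitions in the metric $d_i$, with centres in $X$ and $\rho\le Jr_+$, we use
$$
t_p(x)=\min\big(2,\ \|x-p\|_{i,p}/(2\rho)\big).
$$
Points with $t_p<2$ are near $p$, so the comparison of norms shows that $t_p$ is a gauge. Lemma \ref{part}(ii) applies at each $x$ with the norm $\|\cdot\|_{i,x}$.

\subsection{Making room at light points}

The factor $\theta_i^{-s}$ in \eqref{crude} is acceptable in case (A), but not in case (B). The next lemma removes it, except at points where the stretching can be reduced. The function $\Theta$ measures the available reduction.

\begin{lemma}\label{slack}
There are sets $X=Y_0\supset Y_1\supset\dots\supset Y_\ell$, a function $\Theta:X\to[0,\infty)$, and a smooth $u:H\to\R$ supported near $X$, such that:
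\begin{enumerate}
\item[(i)] $(Y_i,d_i)$ is $(J^{2a},s)$-sparse on $[J^{-9b}r,Jr_+]$;
\item[(ii)] $\Theta\ge\theta_i^2/2$ on $X\setminus Y_i$;
\item[(iii)] $\tr(KD^2u)\ge c\Theta-C\lambda\delta$ and $\|D^2u\,K^{1/2}\|^2\le C\lambda(\Theta+\delta)$ on $X$;
\item[(iv)] $\|\nabla u\|\le J^2r_+$, $\|D^2u\|\le C\lambda$ and $\|D^3u\|\le J^{9b+3}/r$ on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\lambda^{-11m}$. Consider the pairs $(i,\rho)$ in which $1\le i\le\ell$ and $\rho$ is a power of $2$ in $[J^{-9b-1}r,Jr_+]$. There are at most $C\lambda$ of them. Call $x\in X$ \emph{$(i,\rho)$-light} if every subset of $X\cap B_i(x,8\rho)$ that is $\rho$-separated in the norm of $H$ has at most $\kappa\det\Gamma_i(x)$ points. Let $Y_i$ consist of the points of $Y_{i-1}$ that are not $(i,\rho)$-light for any $\rho$.

For $i=0$, (i) follows from \eqref{crude}. For $i\ge1$, let $\Sigma\subset Y_i$ be $\rho'$-separated and have diameter at most $R$ for $d_i$, where $\rho'\le R$ lie in the stated interval. Take $x_0\in\Sigma$ and a power of two $\rho\in(\rho'/40,\rho'/20]$. The balls $B_i(x,8\rho)$, $x\in\Sigma$, are at least $4\rho$ apart for $d_i$, and hence in norm. Their centres are not light, so together they contain at least $c\kappa|\Sigma|\det\Gamma_i(x_0)$ points of $X$ that are $\rho$-separated in norm. By \eqref{compare} these points lie in the ellipsoid $\|y-x_0\|_{i,x_0}\le4R$. At most $m$ of its semi-axes exceed $4R$, so it can be cut into at most $C\det\Gamma_i(x_0)$ pieces of diameter at most $CR$. Each piece holds at most $CJ^a(R/\rho)^s$ of the points. The determinants cancel, leaving $|\Sigma|\le C\kappa^{-1}J^a(R/\rho')^s$. This proves (i).

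For each $(i,\rho)$, take a maximal $\rho$-separated subset, for $d_i$, of the $(i,\rho)$-light points. By \eqref{crude} we can form the corresponding functions $\phi_p$, with weights $1$. Let $\Phi_{i,\rho}$ be their sum, and put $\Theta=\sum_{i,\rho}\theta_i^2\Phi_{i,\rho}$. A point of $X\setminus Y_i$ is $(i',\rho)$-light for some $i'\le i$ and some $\rho$, which gives (ii).

Fix $(i,\rho)$ and one of its centres $p$, and write $\Gamma=\Gamma_i(p)$. Let $\pi$ be the orthogonal projection onto the span $U$ of the eigenvectors of $K(p)$ with eigenvalue at least $\theta_i^2$. Then $\det\Gamma\le2^{m/2}\det(\Gamma|_U)$. Since $p$ is light we have $\kappa\det\Gamma\ge1$, and so $l=\dim U$ lies between $1$ and $m$. Put
$$
\Lambda(x)=\pi\Gamma^{-1}(x-p)/\rho.
$$
The set $X\cap B_i(p,8\rho)$ is covered by at most $\kappa\det\Gamma$ balls in $H$ of radius $\rho$. The map $\Lambda$ takes each of these to an ellipsoid whose semi-axes are at least $1/J$ and have product $1/\det(\Gamma|_U)$. Hence $\Lambda(X\cap B_i(p,8\rho))$ is covered by $C\kappa J^l$ balls of radius $1/J$. Let $\psi$ be the function given by Lemma \ref{convex} for this set, and put
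$$
u_p=\rho^2\phi_p\,\psi\circ\Lambda.
$$
On the support of $\phi_p$ we have $|\Lambda|\le4$, so the values of $\psi$ and $\nabla\psi$ that occur are $O(\kappa^{1/m})=O(\lambda^{-11})$. Lemma \ref{part}(ii) now gives
\begin{equation}\label{hess}
\Gamma D^2u_p\,\Gamma=\phi_p\,\pi(D^2\psi\circ\Lambda)\pi+O(\lambda^{-1}\hat\phi_p).
\end{equation}
It also bounds the first three derivatives of $u_p$ by $C\rho\hat\phi_p$, $C\hat\phi_p$ and $CJ\rho^{-1}\hat\phi_p$. If $u$ is the sum of the $u_p$ over all $i$, $\rho$ and $p$, then (iv) follows.

The operator $\Gamma^{-1}K(p)\Gamma^{-1}$ has rank at most $m$ and norm at most $\theta_i^2$. It commutes with $\pi$ and is at least $\theta_i^2/2$ on $U$. So at a point $x\in X$, \eqref{hess} gives
$$
\tr\big(K(p)D^2u_p\big)\ge\theta_i^2(c\phi_p-C\lambda^{-1}\hat\phi_p).
$$
Replacing $K(p)$ by $K(x)$ changes the left-hand side by at most $C\delta\hat\phi_p$, because their difference has rank at most $2m$. Summing gives the first inequality in (iii). Finally, where $\hat\phi_p(x)\ne0$ we have $K(x)\le\theta_i^2\Gamma_i(x)^2\le2\theta_i^2\Gamma^2$, and so $\|D^2u_p\,K(x)^{1/2}\|\le C\theta_i\hat\phi_p$ by \eqref{hess}. Thus
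$$
\|D^2u\,K^{1/2}\|\le C\sum_{i,\rho}\theta_i(\Phi_{i,\rho}+\delta).
$$
Since $\Phi_{i,\rho}\le1$, the Cauchy--Schwarz inequality completes the proof of (iii).
\end{proof}

In case (B) we use the objects provided by this lemma. In case (A) we take $u=0$ and $\Theta=0$, for which (iii) and (iv) are trivial.

\subsection{Construction of the perturbation}

\begin{lemma}\label{pert}
There are an exponent $\gamma'<\gamma$, independent of $J$, and a smooth $h:H\to\R^m$ supported near $X$, such that:
\begin{enumerate}
\item[(i)] $|\Delta h|\ge J^{-\gamma'}\|x-y\|$ whenever $x,y\in X$, $r_-\le\|x-y\|\le r_+$ and $d_\ell(x,y)\ge\|x-y\|/4$;
\item[(ii)] $\|Dh\,K^{1/2}\|^2\le C(\Theta+\theta^2)$ on $X$;
\item[(iii)] $|A(x)^*\Delta h|\le C\delta\|x-y\|$ whenever $x\in X$, $y\in H$ and $\|x-y\|\le r_+$;
\item[(iv)] $|h|\le Cr_+$, $\|Dh\|\le C$ and $\|D^2h\|\le J^{9b+1}/r$ on $H$.
\end{enumerate}
\end{lemma}

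\begin{proof}
We apply Lemma \ref{genpos} with $R_-=2^{-\ell-2}r_-$ and $R_+=2^\ell r_+$. We will always have $\tau+2\zeta<\gamma$, so all the scales involved lie in $[J^{-9b}r,Jr_+]$.

In case (A) use the metric $d_\ell$, with $Y=X$, $Z=\emptyset$, $g=0$ and $\tau=0$. By \eqref{crude} any $v>a+s/2$ is allowed, so we can arrange that $\gamma'=2\zeta<\gamma$. This gives (i), and (ii) follows from \eqref{slope}.

In case (B) put $Y_{\ell+1}=\emptyset$, $g_{\ell+1}=0$ and $\gamma_{\ell+1}=0$. For $i=\ell,\dots,0$ in turn, let
$$
\tau_i=\gamma_{i+1}+a,\qquad\zeta_i=\frac{4a+s\tau_i}{n-3s}+a,\qquad\gamma_i=\tau_i+2\zeta_i+a.
$$
The ratio $\gamma_0/a$ depends only on $\ell$, $s$ and $n$. The smallness required in (B) is that $\gamma_0\le\gamma/4$. Let $h_i$ be given by Lemma \ref{genpos} for the metric $d_i$, with $Y=Y_i$, $Z=Y_{i+1}$, $g=g_{i+1}$ and $(v,\tau,\zeta)=(2a,\tau_i,\zeta_i)$. Put $g_i=g_{i+1}+h_i$. This map is $(\ell+1)$-Lipschitz for $d_i$, and hence for every larger metric, and it agrees with $g_{i+1}$ on $Y_{i+1}$.

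We claim that if $t\in[r_-,r_+]$ and $x,y\in Y_i$, then
\begin{equation}\label{claim}
2^{-i-2}t\le d_\ell(x,y)\le d_i(x,y)\le2^it\quad\Longrightarrow\quad|\Delta g_i|\ge J^{-\gamma_i}t.
\end{equation}
If one of $x,y$ is at $d_i$-distance at least $J^{-\tau_i}d_i(x,y)$ from $Y_{i+1}$, this follows from Lemma \ref{genpos}. That is always the case when $i=\ell$. Otherwise there are $x',y'\in Y_{i+1}$ within $d_i$-distance $2^iJ^{-\tau_i}t$ of $x$ and $y$. They satisfy the hypothesis of \eqref{claim} for $i+1$. So, by descending induction,
$$
|\Delta g_i|\ge|g_{i+1}(x')-g_{i+1}(y')|-CJ^{-\tau_i}t\ge(J^{-\gamma_{i+1}}-CJ^{-\tau_i})t\ge J^{-\gamma_i}t.
$$

Set $h=\theta_1g_0$. Since $\theta_1\ge J^{-\gamma/2}$, the case $i=0$ of \eqref{claim} gives (i) with $\gamma'=3\gamma/4$. If $x\in Y_i\setminus Y_{i+1}$, then $h_0,\dots,h_{i-1}$ vanish on a neighbourhood of $x$, and \eqref{slope} gives $\|Dh\,K^{1/2}\|\le C\theta_1\theta_i$ at $x$. For $i<\ell$ we have $(\theta_1\theta_i)^2=\theta_{i+1}^2\le2\Theta(x)$, and for $i=\ell$ we have $\theta_1\theta_i\le\theta$. This proves (ii).

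In both cases, (iv) follows from \eqref{hform}, \eqref{hlip} and Lemma \ref{part}(ii). Lemma \ref{collapse}(iii) shows that $\|A(x)-\Pi(x)DF(x)\|\le\delta$, so (iii) follows from \eqref{orth}.
\end{proof}

\subsection{Proof of Proposition \ref{hstep}}

Put $\eta=\lambda^{-3}$ and
$$
F'(x)=G\big(x-\eta\nabla u(x)\big)+\eta h(x).
$$
The bounds on $|F'-F|$ and $D^2F'$ follow from Lemmas \ref{collapse}, \ref{slack}(iv) and \ref{pert}(iv). Outside the $9\delta r$-neighbourhood of $X$ we have $F'=F$. Within $10\delta r$ of $X$ we have $\|DG\|\le\sqrt2+11\delta$. Since $\eta\|D^2u\|$ and $\eta\|Dh\|$ are $O(\lambda^{-2})$, we conclude that $\|DF'\|\le4$ everywhere.

Next we estimate $\En_q$ at a point $x\in X$. Write $S=\eta D^2u(x)$, $B=\eta Dh(x)$ and $A'=DF'(x)$. Then $A'=A(I-S)+B+O(\delta)$, and $\|A^*B\|\le C\delta$ by Lemma \ref{pert}(iii). So
$$
E:=(A')^*A'-T=-ST-TS+STS+B^*B+O(\delta).
$$
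Here $E$ has rank at most $2m$, the error term has rank at most $3m$, and $q\|E\|\le C/\lambda\le1$. By \eqref{WK} and Lemmas \ref{slack} and \ref{pert},
$$
\|SW^{1/2}\|^2+\|BW^{1/2}\|^2\le C\eta^2\lambda(\Theta+\theta^2).
$$
Since $T$ commutes with $W$ and the ranks are bounded, it follows that
\begin{align*}
\tr(WE)&\le-2\tr(KS)+C\eta^2\lambda(\Theta+\theta^2)+C\delta,\\
\tr(WE^2)&\le2m\|EW^{1/2}\|^2\le C\eta^2\lambda(\Theta+\theta^2)+C\delta.
\end{align*}
Now Lemma \ref{slack}(iii) gives
$$
\tr(WE)+q\tr(WE^2)\le-c\eta\Theta+C\eta\lambda^{-1}(\Theta+\theta^2)+C\lambda\delta\le\theta^2.
$$
We use the inequality $\tr\e^{M_1+M_2}\le\tr(\e^{M_1}\e^{M_2})$ for symmetric matrices (Golden, 1965; Thompson, 1965), together with $\e^t\le1+t+t^2$ for $|t|\le1$. These yield
$$
\tr\e^{q((A')^*A'-L_1I)}\le\tr(W\e^{qE})\le\tr\e^{q(A^*A-L_1I)}+q\theta^2.
$$
Passing from $A^*A$ to $AA^*$, and from $(A')^*A'$ to $A'(A')^*$, changes the two outer traces by the same amount. Hence $\e^{q(\En_q(A')-L_1)}\le1+q\theta^2$, and so $\En_q(A')\le L_1+\theta^2\le L+2\theta^2$.

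It remains to prove \eqref{sep}. Let $x,y\in X$ and $z=x-y$, with $r_-\le\|z\|\le r_+$. Then
$$
\Delta F'=A(x)z'+\eta\Delta h+O(\delta\|z\|),
$$
where $z'=z-\eta(\nabla u(x)-\nabla u(y))$ satisfies $\|z'-z\|\le C\lambda^{-2}\|z\|$. If $|A(x)z|\ge\|z\|/4$, then $|\Delta F'|\ge\|z\|/5$ and we are done.

Otherwise at least $7/8$ of $\|z\|^2$ comes from the eigenspaces of $T(x)$ with eigenvalue at most $1/2$. On these $K(x)\le J^{-2}\le\theta^2$, so $\|z\|_{\ell,x}^2\ge\frac7{16}\|z\|^2$. By \eqref{compare}, $d_\ell(x,y)\ge\|z\|/4$. Parts (i) and (iii) of Lemma \ref{pert} now give
$$
|\Delta F'|^2\ge\eta^2|\Delta h|^2-C\delta\|z\|^2\ge(\eta^2J^{-2\gamma'}-C\delta)\|z\|^2\ge J^{-2\gamma}\|z\|^2.
$$
This completes the proof.\qed

\section{Embedding almost homogeneous sets}

Each of the two propositions needs unused scales on either side of the interval $[r_-,r_+]$. We therefore build two maps, which deal with alternate intervals. The choice of scales and the reduction to finite sets are similar to those of Fukano (2026).

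\begin{theorem}\label{main}
Let $(X,d)$ be a metric space with $s_0=\dA^{\alpha,\beta}(X)<\infty$, and let $N>8s_0+1$ be an integer. Let $\gamma_*$ be any of the following values that applies to $X$:
\begin{enumerate}
\item[(i)] $\gamma_*=0$, if $X$ is a subset of a Hilbert space and $\alpha=\beta=0$;
\item[(ii)] $\gamma_*=\dfrac{8(\alpha+\beta)+4s_0}{N-1-8s_0}$, if $X$ is a subset of a Hilbert space;
\item[(iii)] $\gamma_*=\dfrac12+\dfrac{8(\alpha+\beta)}{N-1-8s_0}$, in general.
\end{enumerate}
Then there is a map $f:X\to\R^N$ that is $\gamma$-almost bi-Lipschitz for every $\gamma>\gamma_*$.
\end{theorem}

\begin{proof}
Put $k=\lfloor s_0\rfloor$, $m=\lfloor N/2\rfloor$ and $n=m-k$. Then $n-3s_0\ge(N-1-8s_0)/2>0$. Take a sequence $\gamma_\nu$ that decreases strictly to $\gamma_*$. We can choose non-increasing sequences $s_\nu>s_0$ and $a_\nu>\alpha+\beta$, with $s_\nu<k+1$ and $3s_\nu<n$, so that $(\gamma_\nu,s_\nu,a_\nu)$ satisfies the hypothesis of the relevant proposition. This is Proposition \ref{hstep}(B) in case (i), Proposition \ref{hstep}(A) in case (ii), and Proposition \ref{mstep} in case (iii). One value of $\mu$, and hence of $b$, serves for all $\nu$.

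For a large $J_0$ and $j\in\Z$ define
$$
J_j=J_0+|j|,\qquad r_0=1,\qquad r_{j+1}=J_j^{-6b}r_j,\qquad I_j=[J_j^{-8b}r_j,\,J_j^{-b}r_j].
$$
Consecutive intervals $I_j$ overlap, so they cover $(0,\infty)$. Also $r_{j+2}\le J_j^{-10b}r_j$. For $t\in[J_j^{-10b}r_j,r_j]$ we have
\begin{equation}\label{slogs}
c(J_0)J_j\le\slog t\le CJ_j\log J_j,
\end{equation}
where $C$ does not depend on $J_0$.

A ball of radius $\rho/3$ contains at most one point of a $\rho$-separated set. So \eqref{slogs} and almost homogeneity show that $X$ is $(J_j^{a_\nu},s_\nu)$-sparse on $[J_j^{-10b}r_j,r_j]$ once $J_j$ is at least some threshold $J(\nu)$. Increase $J(\nu)$ so that the relevant proposition also holds beyond it, and take $J_0\ge J(1)$. By \emph{step $j$} we mean an application of that proposition with $J=J_j$, $r=r_j$ and the parameters of index $\nu(j)$, the largest $\nu\le J_j$ for which $J(\nu)\le J_j$. Note that $\nu(j)\to\infty$ as $|j|\to\infty$.

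Write $\theta(j)$ and $q(j)$ for the values of $\theta$ and $q$ at step $j$. We take $J_0$ so large that $q(0)\ge\log m$ and
\begin{equation}\label{budget}
\sum_{j\in\Z}\Big(2\theta(j)^2+\Big|\frac1{q(j)}-\frac1{q(j+1)}\Big|\log m\Big)\le1.
\end{equation}
This is possible because $\theta(j)^2\le1/(J_j\log^2J_j)$ and $q(j)$ is non-decreasing in $|j|$.

Let $X'\subset X$ be finite. In cases (i) and (ii) let $H$ be its real linear span. Choose a finite interval of integers $j$ whose $I_j$ cover all the non-zero distances in $X'$. Starting from $F=0$ and $L=1$, perform the even steps in this interval in increasing order, and call the result $f_0$. Define $f_1$ in the same way from the odd steps.

The hypotheses of the propositions persist from one step to the next. In case (iii), \eqref{budget} keeps $L\le2$. It does so in the other two cases as well, since the derivative of $\En_q(A)$ with respect to $1/q$ is the entropy of a probability vector of length $m$, and so lies in $[0,\log m]$. The bound on second derivatives after step $j$ is at most $1/r_{j+2}$, as step $j+2$ requires.

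The map $f=(f_0,f_1):X'\to\R^{2m}\subset\R^N$ is $8$-Lipschitz. Suppose that $d(x,y)\in I_j$. Step $j$ separates the images of $x$ and $y$ by at least $J_j^{-\gamma_{\nu(j)}}d(x,y)$. The later steps of the same parity move each image by at most $2r_{j+2}\le2J_j^{-2b}d(x,y)$. Therefore
$$
|f(x)-f(y)|\ge\tfrac12J_j^{-\gamma_{\nu(j)}}d(x,y).
$$

These bounds do not depend on $X'$. Translate the maps so that they vanish at a fixed point of $X$. By Tychonoff's theorem some subnet converges pointwise as $X'$ increases, and the limit satisfies the same bounds on $X$. If $\gamma>\gamma_*$, then $\gamma_{\nu(j)}\le\gamma$ for all but finitely many $j$. By \eqref{slogs} the limit is $\gamma$-almost bi-Lipschitz.
\end{proof}

Since $X-X$ contains a translate of $X$, the theorem applies to all the sets treated by Olson \& Robinson. Part (iii) covers subsets of Banach spaces.

\section{Non-existence of better embeddings}

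The example of OpenAI (2026) shows that part (i) of Theorem \ref{main} fails for $\gamma=0$, however large $N$ is.

Linear maps cannot be used either. Let $(e_j)$ be an orthonormal basis of $\ell^2$, and let $X\subset\R\oplus\ell^2$ consist of $0$ and the points $(1/j,0)$ and $(1/j,j^{-2}e_j)$. Replacing each $e_j$ by $1$ is a bi-Lipschitz map of $X$ into the plane, so $X$ is compact and homogeneous. A bounded linear map $A$ into $\R^N$ has $\sum|A(0,e_j)|^2<\infty$. If it were $\gamma$-almost bi-Lipschitz on $X$, we would have $|A(0,e_j)|\ge c\slog(j)^{-\gamma}$, which is impossible. This is the trace argument used by Olson \& Robinson.

Finally we consider the threshold $1/2$ and the rate $1/N$. The second example below is a variant of the construction of Laakso (2002).

\begin{proposition}
Let $\alpha,\beta\ge0$ and $a=\alpha+\beta$.
\begin{enumerate}
\item[(i)] There is a compact $X\subset\ell^2$ with $\dA^{\alpha,\beta}(X)=0$ such that every $\gamma$-almost bi-Lipschitz map $X\to\R^N$ has $\gamma\ge a/N$.
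\item[(ii)] There is a compact metric space $X$ with $\dA^{\alpha,\beta}(X)\le1$ such that every $\gamma$-almost bi-Lipschitz map $X\to\R^N$ has $\gamma\ge\frac12+a/(2N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\rho<R$ we have $\slog\rho\le C\slog(R)\log(2R/\rho)$. So to show that $\dA^{\alpha,\beta}(X)\le s$ it is enough to bound the covering numbers by $C_\epsilon(R/\rho)^{s+\epsilon}\slog(\rho)^a$ for every $\epsilon>0$.

(i) Let $X$ consist of $0$ and mutually orthogonal vectors, of which $\lceil j^a\rceil$ have length $2^{-j}$ for each $j\ge1$. A ball of radius $R$ that is not a single point contains only vectors of length at most $2R$. It is therefore covered by $C\log(2R/\rho)\slog(\rho)^a$ balls of radius $\rho$. The images of the vectors of length $2^{-j}$ are $c2^{-j}j^{-\gamma}$-separated and lie in a ball of radius $C2^{-j}$. Comparing volumes gives $j^a\le Cj^{\gamma N}$.

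(ii) Let $r_1=1$, $r_{j+1}=4^{-\lceil\log^2(j+1)\rceil}r_j$ and $V_j=1+\lceil j^{a/2}\rceil$. Put $\tau_j(t)=\max(0,\dist(t,r_j\Z)-r_j/4)$. With $e_0$ and $e_{j,i}$ denoting distinct coordinate vectors of $\ell^\infty$, let $X$ be the compact set of points
$$
x(t,\omega)=te_0+\sum_{j\ge1}\tau_j(t)e_{j,\omega_j},\qquad t\in[0,1],\quad\omega_j\in\{1,\dots,V_j\}.
$$

Consider the ball of radius $R$ about $x(t_0,\omega^0)$. Call $j$ \emph{free} if $r_j>\rho$, $\tau_j(t_0)\le R$, and $\tau_j$ does not vanish identically on $[t_0-R,t_0+R]$. If $r_j>\rho$ and $j$ is not free, then on this ball $\omega_j$ is either fixed or irrelevant. So the ball is covered by $C(R/\rho)\prod_{j\text{ free}}V_j$ balls of radius $\rho$.

If $j$ is free, then $t_0$ is within $R$ of an odd multiple of $r_j/4$, and this point is a multiple of $r_{j'}$ for every $j'>j$. Hence at most one free index has $r_j\ge8R$. The product of the $V_j$ over the indices with $\rho<r_j<8R$, omitting the last, is at most $C_\epsilon(R/\rho)^\epsilon$, because $\log V_j=o(\log(r_j/r_{j+1}))$. Each of the two remaining factors is at most $C\slog(\rho)^{a/2}$. Thus $\dA^{\alpha,\beta}(X)\le1$.

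Let $f:X\to\R^N$ be $\gamma$-almost bi-Lipschitz, and put $g_\omega(t)=f(x(t,\omega))$. For an interval $I=[ir_j,(i+1)r_j]\subset[0,1]$, let $t_I$ be its midpoint and let $t_I^\pm=t_I\pm r_j/4$. The functions $\tau_j'\mathbf 1_I$ are mutually orthogonal, so Bessel's inequality for $g_\omega'$ gives
$$
\sum_j\sum_Ir_j^{-1}\,|2g_\omega(t_I)-g_\omega(t_I^-)-g_\omega(t_I^+)|^2\le C.
$$
When only $\omega_j$ varies, the points $g_\omega(t_I^\pm)$ stay fixed, while $g_\omega(t_I)$ takes $V_j$ values that are $cr_j\slog(r_j)^{-\gamma}$-separated. By comparison of volumes, their mean square distance from any point is at least $cV_j^{2/N}r_j^2\slog(r_j)^{-2\gamma}$. Averaging over $\omega$, we obtain $\sum_jV_j^{2/N}\slog(r_j)^{-2\gamma}<\infty$. Since $\slog r_j\le Cj\log^2(j+1)$, this forces $2\gamma\ge1+a/N$.
\end{proof}

\section{Conclusion}

The infimum of the logarithmic exponents needed to embed almost homogeneous sets into Euclidean spaces is $0$ for subsets of a Hilbert space and $1/2$ for general metric spaces. No condition on the set of differences is required. For homogeneous sets, all larger exponents are attained by one map into a space whose dimension is linear in the Assouad dimension.

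We have not settled the following questions.
\begin{enumerate}
\item What is the least $N$ for which part (i) of Theorem \ref{main} holds? Is $N>2\dA(X)$ enough?
\item Can the term $4s_0$ be removed from the numerator in part (ii) when $\alpha+\beta>0$?
\item For homogeneous subsets of a Hilbert space the correction factor can be made smaller than every power of the logarithm, but cannot always be bounded. What is its optimal rate of growth?
\end{enumerate}

\end{document}
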